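\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\ob}{\overline\omega}
\newcommand{\nb}{\overline\nabla}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathcal G}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dv}{\operatorname{div}}
\begin{document}

\title{A canonical flow of isotropic submanifolds in every symplectic manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every closed isotropic submanifold of an almost K\"ahler manifold can be deformed through isotropic submanifolds by a canonical parabolic flow of second order, the constrained gradient flow of volume. This flow is nonlocal. We prove that, in dimensions at least two, a local flow of second order exists if and only if the submanifolds are Lagrangian and the first Chern class is a multiple of the symplectic class. In a closed ambient manifold we continue the flow for all time as a weak flow of isotropic integral cycles and prove a weak--strong uniqueness theorem. The analogous existence statement for Brakke flows is false, even for Maslov class zero in a K3 surface.
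\end{abstract}
\maketitle

\section{Introduction}

Let $(M^{2n},\ob)$ be a connected symplectic manifold, $J$ a compatible almost complex structure and $\overline g=\la\cdot,\cdot\ra$ the metric with $\ob=\overline g(J\cdot,\cdot)$. Let $L^k$ be closed and connected, with $2\le k\le n$. An immersion $F:L\to M$ is isotropic if $F^*\ob=0$, and Lagrangian if moreover $k=n$. Smoczyk asked for a canonical parabolic flow of Lagrangian submanifolds. He proved \cite[Theorem 1.9]{S1} that in a Ricci-flat Calabi--Yau manifold the mean curvature flow is such a flow, up to its first singularity. How far can one remove the restrictions on the ambient space and on the time interval?

The theorem has been extended to K\"ahler--Einstein manifolds (see \cite{S2}). With a modified velocity it holds in almost Einstein K\"ahler manifolds \cite{Be} and in almost K\"ahler manifolds with an Einstein connection; the latter result is due to Smoczyk and Wang \cite{SW}, who asked which manifolds qualify. All these hypotheses force $c_1(M)$ to be a multiple of $[\ob]$. Two further flows with $k=n$ need no such hypothesis. Chen and Warren \cite{CWa} found a gradient flow of fourth order. Lotay and Pacini \cite{LP} proved short time existence for a perturbed Maslov flow of totally real submanifolds, at the cost of its geometric interpretation. So the idea of correcting the velocity to fit the constraint is not new. As for the time interval, singularities do occur \cite{N}. Cooper and Wolfson \cite{CWo} observed that Brakke flows starting from the singular surfaces of \cite{W} do not stay Lagrangian. They proposed a weak flow, built from mollified Hamiltonian flows, for varifolds of Maslov index zero in Calabi--Yau manifolds.

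We project the mean curvature vector orthogonally onto the infinitesimal isotropic deformations, just as Leray's projection enforces incompressibility in a fluid. The removed part plays the role of a pressure gradient and is of lower order.

In \S1 we show that this defines a unique smooth flow for every $M$, every $J$ and every $k$. It is the gradient flow of volume, it contains the flow of \cite{S1} as a special case, and it continues as long as the second fundamental form is bounded in some $L^p$ with $p>k$ and the submanifold stays in a compact set (Theorem \ref{main}).

In \S2 we prove that the nonlocal term cannot be avoided. A local parabolic flow of second order exists precisely when $k=n$ and $c_1(M)\in\R[\ob]$ (Theorem \ref{local}). This answers the question of \cite{SW} for all local second order flows, whether or not they come from a connection. The mean curvature flow itself works only for Lagrangian submanifolds of K\"ahler--Einstein manifolds.

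In \S3 we continue the flow through all singularities (Theorem \ref{global}). The uniqueness proof adapts the relative entropy method of \cite{FHLS,HL,La}, with the pressure built into the calibration. We then show that Brakke's flow cannot serve this purpose even for smooth data of Maslov class zero, and we close with remarks and questions.

\section{Notations and the smooth flow}

For any immersion $F$ let $g=F^*\overline g$ and $\omega=F^*\ob$. Let $d\mu$ be the volume element, $A$ the second fundamental form, $H=\operatorname{tr}A$, and $e_i$ a local orthonormal frame of $L$. We identify tangent vectors of $L$ with their images. To a vector field $W$ along $F$ we attach the 1-form $\alpha(W)=\ob(W,dF\,\cdot)$. For 1-forms $\beta$ on $L$ and families $F_t$ we have, using Cartan's formula,
\begin{equation}\label{cartan}
\alpha(J\beta^\sharp)=-\beta,\qquad \partial_t\omega=d\,\alpha(\partial_tF).
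\end{equation}
With $\nb$ the Levi-Civita connection of $M$, put
\[
m(X)=\sum_i\ob(A(X,e_i),e_i),\qquad q(X)=\sum_i(\nb_{e_i}\ob)(e_i,X),\qquad \xi=m-q .
\]

\begin{prop}\label{xi}
Every immersion satisfies $\alpha(H)=\xi-d^*\omega$.
\end{prop}

\begin{proof}
By the Leibniz rule,
\[
-d^*\omega(X)=\sum_i(\nabla_{e_i}\omega)(e_i,X)=q(X)+\ob(H,X)+\sum_i\ob(e_i,A(e_i,X)).\qedhere
\]
\end{proof}

\begin{dfn}
Let $P=P_g$ be the $L^2(g)$-orthogonal projection of 1-forms onto closed 1-forms. Then $Q=1-P$ is the projection onto coexact forms. We consider, for arbitrary immersions, the equation
\begin{equation}\tag{$*$}
\partial_tF=H+J(Q\xi)^\sharp .
\end{equation}
\end{dfn}

\begin{prop}\label{pres}
Let $F_t$ be a smooth solution of $(*)$.

(a) $\partial_t\omega=-dd^*\omega$. If $F_0$ is isotropic, then so is every $F_t$.

(b) In that case $\partial_tF$ is the $L^2$-orthogonal projection of $H$ onto $\{W:d\alpha(W)=0\}$, and $\frac d{dt}\operatorname{Vol}=-\int|\partial_tF|^2d\mu$.
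\end{prop}

\begin{proof}
By \eqref{cartan} and Proposition \ref{xi}, $\alpha(\partial_tF)=P\xi-d^*\omega$. This gives the equation in (a). On a compact time interval $\partial_tg$ is bounded, so
\[
\frac d{dt}\int|\omega|^2d\mu\le-2\int|d^*\omega|^2d\mu+C\int|\omega|^2d\mu ,
\]
and (a) follows. If $\omega=0$, then $\alpha(\partial_tF)=P\xi$ is closed. Whenever $\alpha(W)$ is closed we have $\int\la J(Q\xi)^\sharp,W\ra d\mu=-\int\la Q\xi,\alpha(W)\ra d\mu=0$. This proves (b).
\end{proof}

\begin{lem}\label{Q}
Let $2<p<\infty$. The map $g\mapsto Q_g$ is smooth from continuous metrics to bounded operators on $L^p$, and from $C^l$ metrics to bounded operators on $W^{l,p}$.
\end{lem}

\begin{proof}
The space $Z_p$ of closed $L^p$ forms is the sum of $dW^{1,p}$ and a fixed finite dimensional space of smooth forms. Consider $S_g:Z_p\to(Z_{p'})^*$, $S_gz=\int\la z,\cdot\ra_gd\mu_g$. It is injective and depends smoothly on $g\in C^0$.

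Any functional on $Z_{p'}$ is the pairing with some $\eta\in L^p\subset L^2$. The Riesz theorem represents it on the dense subspace $Z_2$ by some $z=d\varphi+h\in Z_2$, with $h$ smooth. Then $d_g^*(d\varphi+h-\eta)=0$. The $L^p$ theory of divergence form equations with continuous coefficients gives $\varphi\in W^{1,p}$. So $S_g$ is invertible, and $P_g\eta=S_g^{-1}\int\la\eta,\cdot\ra_gd\mu_g$ is smooth in $g$. Higher elliptic regularity gives the second statement in the same way.
\end{proof}

Fix a smooth immersion $F_*$ with normal bundle $N$, and an open disc bundle in $N$ on which $\exp$ is a local diffeomorphism. Let $\mathcal U$ be the set of $C^1$ sections $u$ of this disc bundle. For the graphs $\exp u$ we project the velocity along the tangent space onto the fibres of $N$. Up to reparametrization, $(*)$ becomes
\begin{equation}\label{graph}
\partial_tu=\mathcal A(u)u+\mathcal B(u),
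\end{equation}
\[
\mathcal A(u)w=g^{ij}\nabla_i\nabla_jw+b\,Q_g\big(a^i\cdot\nabla_j\nabla_iw\,dx^j\big),\qquad \mathcal B(u)=f+b\,Q_gc .
\]
Here $g,a,b,c,f$ are smooth functions of $(x,u,\nabla u)$. It is important that the free index $j$ sits on a derivative of $w$. This is so because $X$ is an argument of $A$ in the definition of $m$.

Let $k<p<\infty$ and choose $r<\infty$ with $2/r+k/p<1$. The space
\[
\mathbb X_\delta=W^{1,r}(0,\delta;L^p)\cap L^r(0,\delta;W^{2,p})
\]
embeds in $C([0,\delta];\mathbb B)$, where $\mathbb B=B^{2-2/r}_{p,r}\subset C^1$ is its trace space.

\begin{lem}\label{short}
Each $u_*\in\mathcal U\cap\mathbb B$ has a neighbourhood in $\mathbb B$ and a $\delta>0$ such that \eqref{graph} has a unique solution in $\mathbb X_\delta$ for every initial value $u_0$ in this neighbourhood. If $u_0$ is smooth, the solution is smooth on $L\times[0,\delta]$.
\end{lem}

\begin{proof}
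By Lemma \ref{Q}, $\mathcal A$ and $\mathcal B$ are smooth maps from $\mathcal U$ to $\mathcal L(W^{2,p},L^p)$ and to $L^p$. Fix $u\in\mathcal U$ and approximate $a$ uniformly by a smooth $\tilde a$. Since $Q_g$ annihilates $d(\tilde a^i\cdot\nabla_iw)$,
\[
Q_g\big(a^i\cdot\nabla_j\nabla_iw\,dx^j\big)=Q_g\big(((a^i-\tilde a^i)\cdot\nabla_j\nabla_iw-\nabla_j\tilde a^i\cdot\nabla_iw)\,dx^j\big).
\]
By interpolation, the $L^p$ norm of this term is at most $\varepsilon\|w\|_{W^{2,p}}+C_\varepsilon\|w\|_{L^p}$ for every $\varepsilon>0$. The operator $g^{ij}\nabla_i\nabla_j$ has continuous coefficients, and hence maximal $L^r$-regularity on bounded time intervals \cite[Chapter 6]{PS}. This property survives such perturbations, so every $\mathcal A(u)$ has it. The first assertion is now the local existence theorem for quasilinear equations \cite[Theorem 5.1.1]{PS}. Its hypotheses are maximal regularity of $\mathcal A(u_*)$ and local Lipschitz continuity of $(\mathcal A,\mathcal B)$ on an open subset of the trace space.

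For smoothness we use Angenent's parameter trick. Let $\psi_\lambda$, $\lambda\in\R^l$, be a composition of the flows of $l$ smooth vector fields on $L$, lifted to $N$ by parallel transport. Because $\psi^*Q_g=Q_{\psi^*g}\psi^*$, the section $\psi_\lambda^*u$ solves an equation of the form \eqref{graph} whose coefficient functions and initial value are smooth in $\lambda$.

The linearization at $\lambda=0$ is $\partial_t-\mathcal A(u(t))-R(t)$, where $\|R(t)\|_{C^1\to L^p}\in L^r(0,\delta)$. On short subintervals this is a small perturbation of an autonomous operator with maximal regularity. Solving on finitely many of them, we see that the linearized initial value problem is an isomorphism $\mathbb X_\delta\to L^r(0,\delta;L^p)\times\mathbb B$. By the implicit function theorem, $\lambda\mapsto\psi_\lambda^*u\in\mathbb X_\delta$ is smooth near $0$. Hence all space derivatives of $u$ lie in $\mathbb X_\delta$. The equation and Lemma \ref{Q} then give all time derivatives.
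\end{proof}

\begin{thm}\label{main}
Let $F_0:L^k\to M^{2n}$ be a smooth isotropic immersion of a closed manifold into any almost K\"ahler manifold.

(a) Equation $(*)$ has a unique smooth solution on a maximal interval $[0,T)$, $T>0$. All $F_t$ are isotropic, and $F_t$ is the $L^2$ gradient flow of volume among isotropic immersions.

(b) If $T<\infty$ and the images stay in a compact set, then $\|A\|_{L^p}\to\infty$ as $t\to T$, for every $p>k$.

(c) If $k=n$ and $M$ is K\"ahler--Einstein, then $F_t$ is the mean curvature flow.
\end{thm}

\begin{proof}
(a) Apply Lemma \ref{short} with $F_*=F_0$ and $u_0=0$, and recover the parametrization from an ordinary differential equation on $L$. Conversely, a smooth solution is for a short time a graph over any one of its time slices, which gives uniqueness. The rest is Proposition \ref{pres}.

(b) Suppose $\|A\|_{L^p}$ is bounded along a sequence $t_j\to T$. The volumes are bounded too. We use the compactness theorem of Langer and Breuning \cite[Theorem 1.1]{Br}: closed $k$-dimensional immersions in a bounded part of Euclidean space, with bounded volume and bounded $\|A\|_{L^p}$, $p>k$, subconverge in $C^1$ after reparametrization to a $W^{2,p}$ immersion. We apply it after embedding a neighbourhood of the compact set isometrically.

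Let $F_*$ be a sufficiently fine mollification of the limit. Then the limit and, for large $j$, the $F_{t_j}$ are graphs of sections $u_*,u_j\in\mathcal U$, with $u_j$ smooth and $u_j\to u_*$ in $C^1$. The curvature bound shows that $u_j$ is bounded in $W^{2,p}$, which embeds compactly in $\mathbb B$. So $u_j\to u_*$ in $\mathbb B$. By Lemma \ref{short} the flow continues smoothly from $t_j$ for a time $\delta$ independent of $j$. This contradicts the maximality of $T$.

(c) Here $q=0$, and $dm$ is the pullback of the Ricci form (see \eqref{ricci} below), which vanishes on Lagrangian submanifolds. Thus $Q\xi=0$.
\end{proof}

The range $p>k$ is optimal. A product of $k$ equal round circles in $\C^k\subset\C^n$ shrinks homothetically under $(*)$, with $\|A\|_{L^k}$ constant.

\section{The local case}

Let $\G\to M$ be the bundle of oriented isotropic $k$-planes, and $\gamma:L\to\G$ the Gauss map of an oriented isotropic submanifold. For $\tau\in\G$ write $\tau^\perp=J\tau\oplus E$. For $0\ne\zeta\in\tau^*$ put
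\[
E_\zeta=\R J\zeta^\sharp\oplus E=\{\nu\in\tau^\perp:\alpha(\nu)\in\R\zeta\}.
\]
The tangent space to the fibre of $\G$ at $\tau$ is $S^2\tau^*\oplus(\tau^*\otimes E)\subset\operatorname{Hom}(\tau,\tau^\perp)$. It is spanned by the elements $\zeta\otimes\nu$ with $\nu\in E_\zeta$.

Take Darboux coordinates $(x,y,w)$ adapted to $\tau\oplus J\tau\oplus E$, so that $\ob=\sum dx^i\wedge dy^i+d\lambda_E$ with $\lambda_E$ a linear primitive on $E$. The isotropic graphs over $\tau$ are given by $y\cdot dx=d\varphi+w^*\lambda_E$, with $\varphi(x)$ and $w(x)$ arbitrary. It follows that the 2-jets of isotropic submanifolds tangent to $\tau$ form an affine space, whose directions are spanned by the $\zeta^2\otimes\nu$, $\nu\in E_\zeta$. It also follows that a 3-jet can be changed by any $\zeta^3\otimes\nu$, $\nu\in E_\zeta$, without changing its 2-jet.

\begin{dfn}
A \emph{local flow of second order} is a smooth map $\Phi$ assigning a normal vector to each 2-jet of an oriented isotropic $k$-dimensional submanifold. It is \emph{consistent} if $\alpha(\Phi)$ is closed on every germ of such a submanifold. Its symbol is $\Sigma_\zeta\nu=D\Phi(\zeta^2\otimes\nu)$ for $\nu\in E_\zeta$, where $D$ is the derivative along the affine space above. It is \emph{parabolic} if each $\Sigma_\zeta$ is an endomorphism of $E_\zeta$ whose eigenvalues have positive real part.
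\end{dfn}

For the mean curvature flow, $\Sigma_\zeta=|\zeta|^2$. By \eqref{cartan}, consistency is necessary if closed isotropic submanifolds are to move through isotropic ones with normal velocity $\Phi$. This is so even if only one Hamiltonian isotopy class of initial data is admitted. Indeed, by Darboux's theorem, compactly supported Hamiltonian diffeomorphisms act transitively on germs of oriented isotropic submanifolds.

\begin{lem}\label{structure}
If $\Phi$ is consistent, then $\alpha(\Phi)=\gamma^*\Theta$ for a 1-form $\Theta$ on $\G$. The restriction $\sigma$ of $\Theta$ to each fibre is closed, and
\begin{equation}\label{symbol}
\alpha(\Sigma_\zeta\nu)=\sigma(\zeta\otimes\nu)\,\zeta\qquad(\nu\in E_\zeta).
\end{equation}
\end{lem}

\begin{proof}
Write $\alpha$ for $\alpha(\Phi)$, a function of the 2-jet with values in $\tau^*$. Changing the 3-jet by $\zeta^3\otimes\nu$ changes $d\alpha$ by $\zeta\wedge D\alpha(\zeta^2\otimes\nu)$. Hence $D\alpha(\zeta^2\otimes\nu)\in\R\zeta$ at every 2-jet. Differentiating again, for independent $\zeta,\zeta'$,
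\[
D^2\alpha(\zeta^2\otimes\nu,\zeta'^2\otimes\nu')\in\R\zeta\cap\R\zeta'=0 .
\]
Independent pairs are dense because $k\ge2$. So $D^2\alpha=0$ and $\alpha$ is affine.

The maps $\zeta\mapsto D\alpha(\zeta^2\otimes J\zeta^\sharp)$ and $\zeta\mapsto D\alpha(\zeta^2\otimes e)$, $e\in E$, are polynomial with values in $\R\zeta$. They are therefore $\zeta$ times a quadratic form in $\zeta$, and $\zeta$ times a bilinear form in $(\zeta,e)$. These two forms define a covector $\sigma$ on $S^2\tau^*\oplus(\tau^*\otimes E)$ satisfying \eqref{symbol}.

A change of the 2-jet by $B$ changes $d\gamma(X)$ by the vertical vector $B_X=B(X,\cdot)$, and by \eqref{symbol} it changes $\alpha(X)$ by $\sigma(B_X)$. So if $\Theta'$ is any extension of $\sigma$ to a 1-form on $\G$, then $\alpha-\gamma^*\Theta'$ depends only on $\tau$. Adding to $\Theta'$ a form which vanishes on the fibres, we obtain $\Theta$.

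Finally, $d\Theta(d\gamma X,d\gamma Y)=0$ for all 2-jets. The part quadratic in $B$ gives $d\sigma(B_X,B_Y)=0$. Take $B=\zeta^2\otimes\nu+\zeta'^2\otimes\nu'$ and $X,Y$ dual to $\zeta,\zeta'$. Then $d\sigma(\zeta\otimes\nu,\zeta'\otimes\nu')=0$, and so $d\sigma=0$.
\end{proof}

Let now $k=n$, and let $\widehat\nabla=\nb-\frac12J(\nb J)$ be the canonical Hermitian connection. An oriented Lagrangian plane determines the unit element $e=e_1\wedge_\C\dots\wedge_\C e_n$ of $\Lambda^n_\C TM$. Define the 1-form $\mathfrak m$ on $\G$ by $\widehat\nabla e=-i\mathfrak m\otimes e$. Then $\gamma^*\mathfrak m=\sum_i\ob(\widehat\nabla e_i,e_i)$, and this equals $m$ since $\nb J$ is skew. Computing the curvature of $\Lambda^n_\C TM$ gives
\begin{equation}\label{ricci}
\gamma^*\mathfrak m=m,\qquad d\mathfrak m=\rho,\qquad[\rho]=2\pi c_1(M),
\end{equation}
where $\rho$ is the Ricci form of $\widehat\nabla$, pulled back to $\G$. We will use the circles
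\begin{equation}\label{circle}
\tau_\theta=(\cos\theta\,e_1+\sin\theta\,Je_1)\wedge e_2\wedge\dots\wedge e_n,\qquad0\le\theta\le2\pi .
\end{equation}
Their tangent vectors have the form $\dot\tau=\zeta\otimes J\zeta^\sharp$ with $|\zeta|=1$, and $\mathfrak m(\dot\tau)=-1$.

\begin{prop}\label{class}
Let $k=n\ge2$. If $\Phi$ is consistent, then
\[
\alpha(\Phi)=c\,m+d(f\circ\gamma)+F^*s,\qquad c\rho+ds=\lambda\ob ,
\]
with constants $c,\lambda$, a function $f$ on $\G$ and a 1-form $s$ on $M$. If $\Phi$ is parabolic, then $c>0$.
\end{prop}

\begin{proof}
The fibre $U(n)/SO(n)$ has first Betti number one. By Lemma \ref{structure} we can thus write $\Theta=c\,\mathfrak m+df+\Theta_1$. Here $c$ is a smooth function on $M$, the function $f$ has mean zero on each fibre, and $\Theta_1$ vanishes on the fibres. We regard $\Theta_1(\tau)$ as a covector of $M$. If $\Phi$ is parabolic, then $\sigma(\dot\tau)<0$ by \eqref{symbol} and \eqref{cartan}, and integration over \eqref{circle} gives $c>0$.

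Consistency says that $\gamma^*(dc\wedge\mathfrak m+c\rho+d\Theta_1)=0$. At the plane $\tau_\theta$, evaluate this on the pair $(X,\zeta^\sharp)$, where $X\in\operatorname{span}(e_2,\dots,e_n)$, and change the 2-jet by $\zeta^2\otimes J\zeta^\sharp$. This fixes $d\gamma(X)$ and adds $\dot\tau$ to $d\gamma(\zeta^\sharp)$. We obtain
\[
dc(X)+\frac d{d\theta}\,\Theta_1(\tau_\theta)(X)=0 .
\]
Integration over the circle gives $dc(X)=0$. Every vector $X$ occurs in this way, so $c$ is constant, and $\Theta_1(\tau_\theta)(X)$ does not depend on $\theta$.

The oriented Lagrangian planes containing a given $X\neq0$ form the connected manifold $U(n-1)/SO(n-1)$, whose tangent spaces are spanned by the tangents of such circles. Hence $\Theta_1(\tau)(X)=s(X)$ for all $X\in\tau$, where $s$ is a function on $TM$ that is linear on every Lagrangian plane. In particular $s(X+Y)=s(X)+s(Y)$ if $\ob(X,Y)=0$.

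If $\ob(X,Y)\ne0$, choose $X',Y'$ in the symplectic complement of $X,Y$ with $\ob(X',Y')=-\ob(X,Y)$. Then $\ob(X+X',Y+Y')=0$, so
\begin{align*}
s(X+Y)+s(X'+Y')&=s(X+X')+s(Y+Y')\\
&=s(X)+s(Y)+s(X')+s(Y').
\end{align*}
Adding the same identity for $-X',-Y'$ shows that $s$ is additive. So $s$ is a smooth 1-form. The closed form $c\rho+ds$ vanishes on all Lagrangian planes and hence equals $\lambda\ob$ for a function $\lambda$. From $d\lambda\wedge\ob=0$ and $n\ge2$ we see that $\lambda$ is constant.
\end{proof}

\begin{thm}\label{local}
Let $2\le k\le n$. A consistent parabolic local flow of second order exists if and only if $k=n$ and $c_1(M)\in\R[\ob]$ in $H^2(M;\R)$. In that case there is one which has a short time solution, consisting of Lagrangian submanifolds, for every closed Lagrangian initial value.
\end{thm}

\begin{proof}
If $k<n$, the fibre $U(n)/(SO(k)\times U(n-k))$ is compact and simply connected. Thus $\sigma$ is exact and vanishes at some $\tau$. There \eqref{symbol} gives $\Sigma_\zeta(E_\zeta)\subset E\ne E_\zeta$, so $\Phi$ is not parabolic. If $k=n$, necessity follows from Proposition \ref{class} and \eqref{ricci}.

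Conversely, choose $s$ with $\rho+ds=\lambda\ob$ and put $\Phi=-J(m+F^*s)^\sharp$. This is consistent, and it differs from $H$ by terms of first order. It is the generalized mean curvature vector of the Einstein connection $\widehat\nabla-\frac1ns\otimes J$. By \cite[Theorems 1 and 2]{SW} its flow exists for a short time and stays Lagrangian.
\end{proof}

For example, no such flow exists in $S^2\times S^2$ if the factors have different areas, whatever the metric. Theorem \ref{main} does apply there.

\begin{cor}
Let $2\le k\le n$. The mean curvature flow keeps all closed isotropic $k$-dimensional submanifolds isotropic if and only if $k=n$ and $M$ is K\"ahler--Einstein.
\end{cor}

\begin{proof}
Sufficiency is known and is contained in Theorem \ref{main}. Conversely, Theorem \ref{local} forces $k=n$. As $\alpha(H)=m-q$, the proof of Proposition \ref{class} applies with $c=1$, $f=0$, and shows that $q(X)=-s(X)$ is independent of the plane $\tau\ni X$. Comparing $\tau_0$ and $\tau_{\pi/2}$ we find
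\[
\la(\nb_eJ)e,X\ra=\la(\nb_{Je}J)Je,X\ra\qquad\text{for }X\perp e,Je .
\]
In an almost K\"ahler manifold $\nb_{Je}J=-J\nb_eJ$, so the right side is the negative of the left side. Since $(\nb_eJ)e$ is always orthogonal to $e$ and $Je$, it vanishes. Thus $\nb\ob$ is totally skew, and $d\ob=0$ implies $\nb\ob=0$. So $M$ is K\"ahler, $s=0$ and $\rho=\lambda\ob$.
\end{proof}

\section{The flow for all time}

From now on $M$ is closed and $L$ is oriented. We regard $\tau\in\G$ as a unit simple $k$-vector. A finite measure $V$ on $\G$ has a mass $|V|=V(\G)$, a current $[V](\varphi)=\int\varphi(\tau)\,dV$ and a first variation $\delta V(X)=\int\dv_\tau X\,dV$. An isotropic immersion defines such a measure, namely $\gamma_*\mu$, and so does an isotropic integral cycle. A vector field $X$ on $M$ is symplectic if $\iota_X\ob$ is closed. For the compactness, constancy and regularity theorems of geometric measure theory we refer to \cite{Si}.

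\begin{dfn}
Let $[V_0]$ be an integral cycle. A \emph{weak solution} with initial value $V_0$ consists of the following: a measurable family $V_t$, $t\ge0$; integral cycles $\Gamma_t$ with $\Gamma_t=[V_t]$ for $t=0$ and almost all $t$; and a field $v\in L^2(dV_t\,dt)$ with $v(t,\tau)\in\tau^\perp$. We require:
\begin{itemize}
\item[(W1)] for all $t$ and all smooth families of $k$-forms $\varphi_s$,
\[
\Gamma_t(\varphi_t)-\Gamma_0(\varphi_0)=\int_0^t\!\!\int(\partial_s\varphi+\iota_vd\varphi)(\tau)\,dV_s\,ds;
\]
\item[(W2)] $\delta V_t(X)=-\int\la v,X\ra\,dV_t$ for almost all $t$ and all smooth symplectic $X$;
\item[(W3)] $|V_t|+\int_s^t\!\int|v|^2\,dV\,dt'\le|V_s|$ for $s=0$ and almost all $s>0$, and for almost all $t>s$.
\end{itemize}
\end{dfn}

Smooth isotropic solutions of $(*)$ satisfy these conditions by Proposition \ref{pres}(b). Where several sheets share a tangent plane, $v$ is the average of their velocities. The idea of carrying a current along with the measures is Ilmanen's \cite{I}, and (W3) is an energy inequality of the kind used in \cite{HL}.

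\begin{prop}\label{exist}
Every $V_0$ for which $[V_0]$ is an integral cycle is the initial value of a weak solution on $[0,\infty)$.
\end{prop}

\begin{proof}
Choose finite dimensional spaces $\mathcal X_1\subset\mathcal X_2\subset\cdots$ of smooth symplectic fields whose union is $C^1$-dense among all of them. For a measure $V$ define $X^j[V]\in\mathcal X_j$ as the unique solution $X$ of
\begin{equation}\label{galerkin}
\int\la X^\perp,Y\ra\,dV+\frac1j(X,Y)_{L^2(M)}=-\delta V(Y)\qquad\text{for all }Y\in\mathcal X_j .
\end{equation}
Here $\perp$ is taken with respect to $\tau$. Symplectomorphisms $\psi$ act on $\G$; let $\psi_\#V$ be the push-forward weighted by the Jacobian on $\tau$. The field $X^j[\psi_\#V_0]$ is a locally Lipschitz function of $\psi$ in the $C^1$ topology, and is bounded by $C_j|\psi_\#V_0|$. Picard iteration for the curve in $\mathcal X_j$ therefore solves
\[
\partial_t\psi=X^j[\psi_\#V_0]\circ\psi,\qquad\psi_0=\mathrm{id},
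\]
for a short time. Put $V^j_t=(\psi_t)_\#V_0$, $\Gamma_t^j=[V_t^j]$, $X^j=X^j[V^j_t]$ and $v^j=(X^j)^\perp$. Taking $Y=X^j$ in \eqref{galerkin} gives
\begin{equation}\label{energy}
\frac d{dt}|V_t^j|=-\int|v^j|^2\,dV_t^j-\frac1j\|X^j\|^2_{L^2(M)} .
\end{equation}
So the solution exists for all time. The $\Gamma^j_t$ are integral cycles, and they satisfy (W1) by Cartan's formula. Hence
\[
|\Gamma^j_t(\varphi)-\Gamma^j_s(\varphi)|\le C|V_0|\,\|d\varphi\|_\infty|t-s|^{1/2}.
\]

By this estimate and the Federer--Fleming theorem, a subsequence of $\Gamma_t^j$ converges for every $t$ to an integral cycle $\Gamma_t$. By Helly's theorem we may assume that $|V^j_t|$ converges for every $t$. We may also assume $V^j_t\,dt\rightharpoonup V_t\,dt$ and $v^jV^j_t\,dt\rightharpoonup vV_t\,dt$ on bounded time intervals. The integral of $|v|^2$ over any time interval is lower semicontinuous under this convergence, and $v\perp\tau$ persists. For almost all $t$ we then have $\Gamma_t=[V_t]$ and $|V_t|=\lim|V_t^j|$. Conditions (W1) and (W3) pass to the limit.

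By \eqref{energy}, the term $\frac1j(X^j,Y)$ in \eqref{galerkin} has norm at most $(|V_0|/j)^{1/2}\|Y\|_{L^2(M)}$ in $L^2(0,\infty)$. So (W2) holds for all $Y\in\bigcup\mathcal X_j$, and by density for all symplectic fields.
\end{proof}

\begin{prop}\label{stab}
Let $F_t$, $t\in[0,T']$, be a smooth solution of $(*)$ consisting of isotropic embeddings. Assume that each class $[\alpha(\partial_tF)]$ lies in the image of $H^1(M;\R)\to H^1(L;\R)$. Then there are smooth functions $f_t$ on $\G$, uniformly comparable to $\operatorname{dist}(\cdot,\gamma_t(L))^2$, and a constant $C$, such that every weak solution satisfies
\[
\int f_t\,dV_t\le e^{Ct}\int f_0\,dV_0\qquad\text{for almost all }t\le T'.
\]
\end{prop}

\begin{proof}
Let $L_t=F_t(L)$. All choices below are made smoothly in $t$.

\emph{Extension of the velocity.} By assumption $\alpha(\partial_tF)=F_t^*\vartheta+dh$ with $\vartheta$ closed on $M$. Extend $h$ to $M$, prescribing its normal derivatives so that $\vartheta+dh=\ob(\partial_tF,\cdot)$ on $TM|_{L_t}$. This gives a symplectic field $B$ on $M$ that equals $\partial_tF$ along $L_t$.

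\emph{The calibration.} Let $r$ be the distance to $L_t$. Transport the volume form of $L_t$, viewed as a unit simple $k$-covector of $M$, parallel along normal geodesics, and multiply by $\chi(r^2)$. Here $\chi\ge0$ has small support, $\chi(z)=1-z$ near $0$, and $\chi(z)<1$ for $z>0$. Call the resulting form $\Psi^0$. Then $f_t(\tau)=1-\Psi^0(\tau)$ is comparable to $\operatorname{dist}(\tau,\gamma_t(L))^2$.

Let $\tau$ be a tangent plane of $L_t$ and $Y$ a field normal along $L_t$. The form $\Psi^0$ attains its maximum $1$ over all oriented $k$-planes at $\tau$, so $(\mathcal L_Y\Psi^0)(\tau)=\dv_\tau Y=-\la H,Y\ra$. Also $\iota_Y\Psi^0$ pulls back to zero on $L_t$. Hence $(\iota_Yd\Psi^0)(\tau)=-\la H,Y\ra$.

Since $Q\xi$ is coexact, $*Q\xi=d\eta$ for a $(k-2)$-form $\eta$ on $L_t$. Extend $\eta$ to $M$ and set
\[
\Psi=\Psi^0+\ob\wedge\eta .
\]
The new term vanishes on isotropic planes, so still $f_t=1-\Psi(\tau)$ on $\G$. On $L_t$ we have
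\[
\iota_Y(\ob\wedge d\eta)=\alpha(Y)\wedge*Q\xi=-\la Y,J(Q\xi)^\sharp\ra\,d\mu .
\]
Define $Z(\tau)\in\tau^\perp$ by $\la Z,Y\ra=-(\iota_Yd\Psi)(\tau)$. We have shown that $Z=H+J(Q\xi)^\sharp=B^\perp$ on $\gamma_t(L)$. Consequently $|Z-B^\perp|^2\le Cf_t$ on $\G$.

Next let $\psi_s$ be the flow of $B$ from time $t$ to time $t+s$, and $\mathcal J_s(\tau)$ its Jacobian on $\tau$. It preserves $\G$ and carries $\gamma_t(L)$ to $\gamma_{t+s}(L)$. So for each $s$ the function $\mathcal J_s\,f_{t+s}\circ\psi_s$ vanishes on $\gamma_t(L)$ together with its first derivatives. The same is then true of its $s$-derivative at $s=0$, which is
\[
R=\dv_\tau B-(\partial_t\Psi+\mathcal L_B\Psi)(\tau).
\]
Therefore $|R|\le Cf_t$.

\emph{The estimate.} For $t=0$ and almost all $t$ we have $\mathcal E(t):=\int f_t\,dV_t=|V_t|-\Gamma_t(\Psi)$. By (W1) and (W3),
\[
\mathcal E(t)-\mathcal E(0)\le\int_0^t\!\!\int\big(-|v|^2+\la Z,v\ra-\partial_s\Psi(\tau)\big)\,dV_s\,ds .
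\]
Since $[V_s]$ is a cycle, $\int(\mathcal L_B\Psi)(\tau)\,dV_s=-\int\la Z,B^\perp\ra\,dV_s$. By (W2), $\int\dv_\tau B\,dV_s=-\int\la v,B^\perp\ra\,dV_s$. Inserting the definition of $R$, we may thus replace the integrand by
\[
R-\la v-Z,v-B^\perp\ra\le R+\tfrac14|Z-B^\perp|^2\le Cf_s .
\]
Gronwall's lemma finishes the proof.
\end{proof}

\begin{thm}\label{global}
Let $M$ be any closed almost K\"ahler manifold, $F_0$ an isotropic immersion of a closed oriented manifold, and $F_t$, $t\in[0,T)$, the solution from Theorem \ref{main}.

(a) There is a weak solution on $[0,\infty)$ which coincides with $F_t$ for $t<T$.

(b) For every weak solution starting from $F_0$, the cycles $\Gamma_t$ are isotropic and homologous to $F_0$. Along some sequence $t_i\to\infty$ the $V_{t_i}$ converge to a measure $V_\infty$ with $\delta V_\infty(X)=0$ for all symplectic $X$, and $[V_\infty]$ is an integral cycle in the same class.

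(c) Suppose that for $t\le T'<T$ the $F_t$ are embeddings and the classes $[\alpha(\partial_tF)]$ come from $H^1(M;\R)$. Then every weak solution starting from $F_0$ coincides with $F_t$ on $[0,T']$.
\end{thm}

The cohomological condition in (c) holds if $b_1(L)=0$. It also holds for Lagrangian submanifolds of Maslov class zero in a Calabi--Yau manifold, where $\alpha(H)$ is exact.

\begin{proof}
(a) Suppose $T<\infty$. By (W1) and (W3) the cycles of $F_t$ converge as $t\to T$, and the limit is an integral cycle. A subsequential limit $V_T$ of the measures has this cycle as its current, and has mass $\lim\operatorname{Vol}(F_t)$. Continue from $V_T$ by Proposition \ref{exist}.

(b) By (W1) and (W3), $\Gamma_t$ is weakly continuous with bounded mass. So it is continuous in the flat topology and its homology class is constant. It annihilates all forms $\ob\wedge\eta$ for almost all $t$, hence for all $t$, which means that it is isotropic. By (W3) we can choose times $t_i\to\infty$, outside the exceptional null sets, with $\int|v|^2dV_{t_i}\to0$. Pass to a convergent subsequence and use (W2).

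(c) By Proposition \ref{stab}, $V_t$ is concentrated on $\gamma_t(L)$ for almost all $t$. By continuity $\Gamma_t$ is supported in $F_t(L)$ for all $t\le T'$. The constancy theorem makes it an integer multiple of $F_t(L)$, and by continuity the multiple is $1$. A measure concentrated on $\gamma_t(L)$ is determined by its current, so $V_t=(\gamma_t)_*\mu_t$ for almost all $t$.
\end{proof}

In a Calabi--Yau manifold the smooth Lagrangian flow needs no pressure. One might therefore hope to replace the weak solution in (a) by a Lagrangian Brakke flow. This is impossible. The example below is a variation on the K3 examples of Wolfson \cite{W} and Micallef--Wolfson \cite{MW}. We say that a varifold \emph{carries} a homology class if its weight measure dominates the mass measure of an integral cycle in that class. The Brakke flows constructed in \cite{I} exist for all time and carry the initial class.

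\begin{prop}\label{K3}
There are a Ricci-flat K3 surface and a smooth Lagrangian immersion $F$ of a torus, of Maslov class zero, with the following property. No stationary integral Lagrangian varifold of mass at most $\operatorname{Vol}(F)$ carries the class of $F$.

Consequently, an integral Brakke flow on $[0,\infty)$ which starts from $F$ and carries its class at almost all times is Lagrangian only on a set of times of finite measure.
\end{prop}

\begin{proof}
Take a Kummer surface with two disjoint smooth rational curves $S_1,S_2$. Choose a hyperk\"ahler triple $(\kappa,\operatorname{Re}\Omega,\operatorname{Im}\Omega)$, where $\kappa$ is a Ricci-flat K\"ahler form and $\Omega$ is holomorphic. The $S_i$ are Lagrangian for $\ob_0=\operatorname{Im}\Omega$. Let $a$ be their total area. By the local Torelli theorem and Yau's theorem, the triple lies in a smooth family of hyperk\"ahler triples whose third forms $\ob_s$ satisfy
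\[
\int_{S_1}\ob_s=s=-\int_{S_2}\ob_s .
\]

\emph{The tori.} Choose an embedded loop meeting each $S_i$ once, not tangentially. Identify a neighbourhood of it symplectically with a neighbourhood of $S^1\times\{0\}$ in $T^*S^1\times\C$. The product of $S^1$ with a small figure eight curve in $\C$ is a null-homologous immersed Lagrangian torus of arbitrarily small area. Its Maslov class vanishes on the second factor. It vanishes on the first factor too, for a suitable trivialization of the symplectic normal bundle of the loop.

Each $S_i$ is Lagrangian and not tangent to the loop. So it cuts $S^1\times\C$ transversally, in an arc that projects to a regular arc through $0\in\C$. A suitably placed small figure eight crosses both arcs transversally. Then the torus meets each $S_i$ transversally in a nonempty set of points. Both signs occur, because the intersection number is zero. We may therefore perform one Lagrange surgery \cite{P} with each $S_i$ that respects the orientations. For any $j$ this yields an immersed $\ob_0$-Lagrangian torus of Maslov class zero, homologous to $S_1+S_2$, with area less than $a+1/j$.

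The form $\ob_s$ has integral zero over this connected surface, so it is exact on an immersed tubular neighbourhood. By Moser's argument the torus can be perturbed to an $\ob_s$-Lagrangian one for small $s$. We obtain parameters $0\ne s_j\to0$ and $\ob_{s_j}$-Lagrangian tori $F_j$ of Maslov class zero, in the class of $S_1+S_2$, with area less than $a+1/j$.

\emph{No stationary varifold.} Suppose that for infinitely many $j$ there is a stationary integral $\ob_{s_j}$-Lagrangian varifold $W_j$ of mass at most $a+1/j$ which carries this class. The corresponding cycles subconverge to a cycle $\Gamma$ in the same class, of mass at most $a=\Gamma(\kappa)$. So $\Gamma$ is calibrated by $\kappa$, and by King's theorem \cite{K} it is an effective divisor. Since $\Gamma\cdot S_i=-2$, it contains both curves, and the mass bound gives $\Gamma=S_1+S_2$.

Hence the weight measures of the $W_j$ converge to the area measure of $S_1\cup S_2$, with multiplicity one. By the monotonicity formula and Allard's regularity theorem, $W_j$ consists for large $j$ of two smooth graphs over $S_1$ and $S_2$. These are not Lagrangian, because $\int_{S_1}\ob_{s_j}\neq0$. This contradiction proves the first claim with $F=F_j$, $j$ large.

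Along a Brakke flow starting from $F$ the mass is at most $\operatorname{Vol}(F)$, and $\int_0^\infty\!\int|H|^2<\infty$. If the flow were Lagrangian on a set of times of infinite measure, we could choose such times with $\int|H|^2\to0$. Allard's compactness theorem and the Federer--Fleming theorem would then produce a varifold of the kind just excluded.
\end{proof}

\subsection*{Remarks and questions}
The torus of Proposition \ref{K3} is not homologous to any sum of special Lagrangian cycles with total mass at most its area. So the convergence to such sums announced in the preprint \cite{CWo} cannot hold for all immersed data of Maslov class zero, if the flow is to decrease mass and keep the homology class. Nothing above depends on that preprint. Our torus is not embedded, and the question whether an embedded Lagrangian submanifold of Maslov class zero always has a global Lagrangian Brakke flow carrying its class is not decided here.

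Theorem \ref{global} has two limitations. First, the cycles $\Gamma_t$ are integral, but we have not shown that the measures $V_t$ are rectifiable after the first singular time, and we claim no uniqueness beyond that time. Second, the cohomological condition in part (c) cannot be dropped for our notion of weak solution. A product of small round circles in a flat torus is Hamiltonian stationary, so it defines a constant weak solution, while the smooth solution shrinks. Is there a stronger notion, still with global existence, that also detects the motion of the periods?

\end{document}
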